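\documentclass[11pt,final]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{{\rm d}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\one}{{\bf 1}}

\title{A short proof that sparse expanders have negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salez proved that if most edges of a sparse graph have almost non-negative Ollivier-Ricci curvature, then a positive proportion of the eigenvalues of its random walk lie near $1$. We give a short, elementary proof of this theorem, with no graph limits, entropy or ergodic theory. The proof bounds a single number from above and from below: the probability that two coupled random walks, started at the ends of a random edge, have not met by a given time. It also shows that the function $d\log d$ in the sparsity assumption can be replaced by any super-linear function. This is best possible, and answers a question from the original paper.
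\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Non-negative curvature}

Ollivier \cite{Oll09} measures the curvature of a graph by asking whether one step of random walk brings neighbouring vertices closer, in the sense of optimal transport. Throughout, $G=(V,E)$ is a finite simple graph without isolated vertices, not necessarily connected, and $\dd$ is its graph distance. The lazy random walk on $G$ has transition matrix $P$, where $P(x,x)=\frac12$ and $P(x,y)=\frac{1}{2\deg(x)}$ for $\{x,y\}\in E$. We list its eigenvalues as $1=\lambda_1\ge\ldots\ge\lambda_{|V|}\ge 0$. The \emph{Ollivier-Ricci curvature} of an edge $\{x,y\}$ is
\begin{eqnarray*}
\kappa(x,y) & := & 1-\cW_1\left(P(x,\cdot),P(y,\cdot)\right),
\end{eqnarray*}
where the Wasserstein distance $\cW_1(\mu,\nu)$ is the minimum of $\EE[\dd(\xi,\zeta)]$ over all couplings $(\xi,\zeta)$ of $\mu$ and $\nu$. The following problem of Naor and Milman appears in Ollivier's survey.

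\begin{question}[Problem T in \cite{Oll10}]\label{quest}
Can arbitrarily large graphs have bounded degrees, $\lambda_2$ bounded away from $1$, and $\kappa\ge 0$ on every edge?
\end{question}

Salez \cite{Sal22} showed that they cannot, and that the obstruction survives when each of the three requirements is only imposed in an averaged sense. His proof passes to a Benjamini-Schramm limit, establishes the Liouville property there, deduces that the asymptotic entropy vanishes and that the spectral radius is $1$, and returns to finite graphs through spectral measures.

Other answers to Question \ref{quest} have been found since. M\"unch and Salez \cite{MS23} bounded the conductance explicitly, and Hutchcroft and Lopez \cite{HL24} bounded the whole isoperimetric profile. More recently, polynomial volume growth was proved by Brena, Hutchcroft and M\"unch \cite{BHM} for transitive graphs, and by Bai, Cheng and Hua \cite{BCH} and Ding, Liu and Zhou \cite{DLZ} for all bounded-degree graphs. The argument of \cite{DLZ} is particularly short. All these results assume $\kappa\ge0$ on every edge, and their bounds degenerate as the maximum degree grows. They therefore do not contain the theorem of \cite{Sal22}, which allows unbounded degrees and negatively curved edges, and produces linearly many eigenvalues near $1$.

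\subsection{Main result}

We give a direct proof of that full theorem. The main result of \cite{Sal22} is the case $\phi(d)=d\log d$, $M=\Delta\log\Delta$ of the following statement.

\begin{theorem}[Main result]\label{th:main}
Let $\phi\colon\dZ_+\to\dR_+$ satisfy $\phi(d)/d\to\infty$ as $d\to\infty$, and let $M\ge 0$ and $\rho\in(0,1)$. There is $\varepsilon=\varepsilon_{\phi,M,\rho}>0$ such that every finite graph has at least one of these properties:
\begin{enumerate}[(i)]
\item it is not sparse: $\ \sum_{x\in V}\phi(\deg(x))>M|V|$;
\item it has many large eigenvalues: $\ \card\{i\colon\lambda_i>\rho\}\ge\varepsilon|V|$;
\item it has many negatively curved edges: $\ \card\{e\in E\colon\kappa(e)<-\varepsilon\}\ge\varepsilon|E|$.
\end{enumerate}
\end{theorem}

The sequential form given in \cite{Sal22} follows at once, since under its hypotheses (i) and (iii) fail for a suitable $M$ and all large $n$.

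\begin{corollary}[Rephrasing]
Let $\phi$ be as above, and let $G_n=(V_n,E_n)$ be finite graphs with $\sum_{x\in V_n}\phi(\deg(x))=O(|V_n|)$. Suppose that for each $\varepsilon>0$, only $o(|E_n|)$ edges of $G_n$ have curvature below $-\varepsilon$. Then for every $\rho<1$,
\begin{eqnarray*}
\liminf_{n\to\infty}\ \frac{\card\{i\colon\lambda_i(G_n)>\rho\}}{|V_n|} & > & 0.
\end{eqnarray*}
\end{corollary}

\begin{remark}[The sparsity assumption is optimal]
Salez asked whether the choice $\phi(d)=d\log d$ could be relaxed. Theorem \ref{th:main} gives the complete answer, because its conclusion is false whenever $\liminf\phi(d)/d<\infty$. Indeed, consider the star with $d$ leaves. From any vertex, $P$ puts mass $\frac12$ on the centre, and the remaining mass $\frac12$ never has to travel further than $2$, so $\kappa\ge0$. The eigenvalues are $1$, $0$ and $\frac12$, the last with multiplicity $d-1$. Finally, $\sum_x\phi(\deg(x))=\phi(d)+d\phi(1)$ is $O(d)$ along a subsequence.
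\end{remark}

\subsection{Proof outline}

\paragraph{Proof outline.} Start two coupled random walks at the ends of a uniformly chosen edge, and consider the probability that they are still apart at time $T$. If the curvature is mostly non-negative, their distance is almost a super-martingale, and this probability is small for large $T$. If few eigenvalues exceed $\rho$, the same probability is at least about $2(1-\rho)$, as one sees by using the \emph{square roots} of the $T$-step transition probabilities as test functions. Negatively curved edges and large eigenvalues are both accounted for by small sets of vertices, whose neighbourhoods remain small by sparsity. Apart from the triangle inequality for $\cW_1$ and the Courant-Fischer principle, no outside result is used.

\paragraph{Relation to earlier proofs.} That non-negative curvature makes coupled walks meet is a known idea, developed by Bordewich and Dyer \cite{BD07}, M\"unch \cite{Mun23} and Salez \cite{Sal22}. The exchange of partners in Lemma \ref{lm:coupling} comes from \cite{Mun23,Sal22}, and the exponential potential in Section \ref{sec:curvature} from \cite{MS23}. We shorten this half in two ways. Slowing the walk down turns the exchange into an explicit coin flip. Starting from a random edge makes the walks stationary, so that large degrees and bad edges can be handled by taking expectations.

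The main saving is in the other half, where Proposition \ref{pr:spectrum} replaces the limit theory of \cite{Sal22}. Its closest relatives are the $L^1$ Cheeger argument of \cite{MS23}, which also uses the columns of the $T$-step transition matrix, and the random partitions of \cite{HL24}. Taking square roots is the classical way to pass from $\ell^1$ to $\ell^2$ in the theory of amenability, and counting eigenvalues with disjointly supported functions is standard. Functions whose squares sum to $1$ are also used to count eigenvalues in \cite{Rec26}.

\paragraph{Further questions.} For bounded degrees the proof gives an explicit $\varepsilon$, see Remark \ref{rk:explicit}. We do not know the correct order of $\varepsilon_{\phi,M,\rho}$ as $\rho\to1$ for general $\phi$. We do not revisit the remarks of \cite{Sal22} on Bakry-\'Emery curvature and on eigenvectors.

\paragraph{Organization of the paper.} Section \ref{sec:walks} constructs the two walks. Section \ref{sec:stage} deduces Theorem \ref{th:main} from the upper and lower bounds just described, which are proved in Sections \ref{sec:curvature} and \ref{sec:spectrum}.

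\section{Coupled random walks}\label{sec:walks}

Our walks move according to the slower matrix $R:=\frac12(I+P)$. Like $P$, it is reversible with respect to the law $\pi(x):=\deg(x)/(2|E|)$.

\begin{lemma}[One step]\label{lm:coupling}
For $x\ne y$ in the same component, there is a coupling $(X,Y)$ of $R(x,\cdot)$ and $R(y,\cdot)$ such that
\[
\EE[\dd(X,Y)]\ \le\ \frac{\dd(x,y)+\cW_1\left(P(x,\cdot),P(y,\cdot)\right)}{2}
\qquad\textrm{and}\qquad
\PP\big(\dd(X,Y)=\dd(x,y)-1\big)\ \ge\ \frac{1}{4\deg(x)}.
\]
\end{lemma}

\begin{proof}
Let $w$ be a neighbour of $x$ with $\dd(w,y)=\dd(x,y)-1$. Draw $(\xi,\zeta)$ from an optimal coupling of $P(x,\cdot)$ and $P(y,\cdot)$, flip an independent fair coin, and define $(X,Y)$ by the table
\[
\begin{array}{c|cc}
 & \textrm{heads} & \textrm{tails}\\ \hline
\xi\ne w & (\xi,\zeta) & (x,y)\\
\xi=w & (\xi,y) & (x,\zeta)
\end{array}
\]
In each row, $X$ is equally likely to be $\xi$ or $x$, and $Y$ is equally likely to be $\zeta$ or $y$, so the marginals are correct. In each row, the two distances add up to at most $\dd(x,y)+\dd(\xi,\zeta)$: for the second row, use $\dd(w,y)=\dd(x,y)-1$ and $\dd(x,\zeta)\le1+\dd(w,\zeta)$. This gives the first claim. The lower left entry has probability $\frac12P(x,w)=\frac{1}{4\deg(x)}$, which gives the second.
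\end{proof}

Let $(X_0,Y_0)$ be a uniformly chosen oriented edge. From there, let the Markov chain $(X_t,Y_t)_{t\ge0}$ move according to Lemma \ref{lm:coupling} while its coordinates differ, and let both coordinates make the same $R$-step once they agree. Given $(X_0,Y_0)$, the vertices $X_t$ and $Y_t$ have laws $R^t(X_0,\cdot)$ and $R^t(Y_0,\cdot)$. Since $X_0$ has law $\pi$, so does every $X_t$.

\section{Proof of the main result}\label{sec:proof}

\subsection{Setting the stage}\label{sec:stage}

For $A\subseteq V$, let $A^r$ be the set of vertices within distance $r$ of $A$. The next two estimates hold on every finite graph and for every integer $T\ge1$.

\begin{proposition}[Non-negative curvature implies coalescence]\label{pr:curvature}
Let $\varepsilon,D>0$, and let $B$ be the set of endpoints of the edges with $\kappa<-\varepsilon$. Then
\begin{eqnarray*}
\PP(X_T\ne Y_T) & \le & \pi(\deg>D)+\sqrt{\frac{32D}{T}}\,\Big(1+\varepsilon T^2+2T\pi(B^{2T})\Big).
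\end{eqnarray*}
\end{proposition}

\begin{proposition}[Coalescence implies poor spectral expansion]\label{pr:spectrum}
For $\rho\in(0,1)$, there is a set $S\subseteq V$ with $|S|\le\card\{i\colon\lambda_i>\rho\}$ such that
\begin{eqnarray*}
\PP(X_T\ne Y_T) & \ge & 2(1-\rho)\Big(1-\pi(S^{2T+1})\Big).
\end{eqnarray*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that for each $n$, some graph $G_n=(V_n,E_n)$ violates (i), (ii) and (iii) with $\varepsilon=1/n$.\footnote{One may also allow isolated vertices, with $P(x,x)=1$. Each contributes an eigenvalue $1$, so they form a vanishing fraction of $G_n$ and can be deleted at the cost of doubling $M$.} Set $\theta(D):=M\sup_{d>D}d/\phi(d)$, which is finite for large $D$ and tends to $0$. As (i) fails, the degrees exceeding $D$ add up to at most $\theta(D)|V_n|$. Since $2|E_n|\ge|V_n|$, this gives $\pi(\deg>D)\le\theta(D)$. It also gives, for all $A\subseteq V_n$,
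\begin{eqnarray}\label{sparse}
\sum_{x\in A}\deg(x) & \le & D|A|+\theta(D)|V_n|.
\end{eqnarray}
In particular, $|E_n|=O(|V_n|)$. Call a sequence of sets $A_n\subseteq V_n$ \emph{negligible} if $|A_n|=o(|V_n|)$. For such sets, (\ref{sparse}) with $D$ arbitrarily large shows that $\sum_{x\in A_n}\deg(x)=o(|V_n|)$. Hence $\pi(A_n)\to0$, and $A_n^1$ is again negligible. By induction, $\pi(A_n^r)\to0$ for every fixed $r$.

Now fix $T$ and a large $D$, and apply both propositions to $G_n$ with $\varepsilon=1/n$. The sets $S$ and $B$ are negligible, because (ii) and (iii) fail. Letting $n\to\infty$, we obtain
\begin{eqnarray*}
2(1-\rho) & \le & \theta(D)+\sqrt{\frac{32D}{T}}.
\end{eqnarray*}
Sending $T\to\infty$ and then $D\to\infty$ contradicts $\rho<1$.
\end{proof}

\begin{remark}[An explicit constant]\label{rk:explicit}
If all degrees are at most $\Delta$, take $D=\Delta$ and $T=\lceil32\Delta/(1-\rho)^2\rceil$. The two propositions then give $1\le2\pi(S^{2T+1})+\varepsilon T^2+2T\pi(B^{2T})$. Since $\pi(A^r)\le\Delta(\Delta+1)^r|A|/|V|$, either (ii) or (iii) must hold with $\varepsilon=(\Delta+1)^{-C\Delta/(1-\rho)^2}$, for a universal constant $C$.
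\end{remark}

\subsection{Non-negative curvature implies coalescence}\label{sec:curvature}

\begin{proof}[Proof of Proposition \ref{pr:curvature}]
Let $Z_t:=\dd(X_t,Y_t)$, and let $b_t$ be the positive part of the drift $\EE[Z_{t+1}-Z_t\,|\,X_t,Y_t]$. We have $Z_0=1$ and $|Z_{t+1}-Z_t|\le2$, so $b_t\le2$, and $Z_t\le2T$ for $t<T$. If $t<T$ and $X_t\notin B^{2T}$, then all edges on a geodesic from $X_t$ to $Y_t$ have $\kappa\ge-\varepsilon$. The triangle inequality then gives $\cW_1(P(X_t,\cdot),P(Y_t,\cdot))\le(1+\varepsilon)Z_t$, so that $b_t\le\varepsilon T$ by Lemma \ref{lm:coupling}. As $X_t$ has law $\pi$,
\begin{eqnarray*}
m\ :=\ 1+\sum_{t<T}\EE[b_t] & \le & 1+\varepsilon T^2+2T\pi(B^{2T}).
\end{eqnarray*}

Fix $a>0$. Every integer $k$ satisfies $e^{-ak}\ge1-ak+\frac{a^2}{2}\one_{(k=-1)}$. Taking $k=Z_{t+1}-Z_t$ and using the second part of Lemma \ref{lm:coupling}, we get
\[
\EE\left[e^{-aZ_{t+1}}\,\middle|\,X_t,Y_t\right]\ \ge\ e^{-aZ_t}-ab_t+\frac{a^2}{8}H_t,
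\qquad\textrm{where}\qquad
H_t\ :=\ \frac{e^{-aZ_t}\one_{(Z_t>0)}}{\deg(X_t)}.
\]
Take expectations and sum over $t<s$. Since $e^{-aZ_0}\ge1-a$, we find that for all $0\le s\le T$,
\begin{eqnarray*}
\EE\left[1-e^{-aZ_s}\right]+\frac{a^2}{8}\sum_{t<s}\EE[H_t] & \le & am.
\end{eqnarray*}
Both terms on the left are non-negative. The case $s=T$ thus provides a time $t<T$ with $\EE[H_t]\le\frac{8m}{aT}$, and the case $s=t$ gives $\EE[1-e^{-aZ_t}]\le am$. Finally, we have the pointwise bound
\begin{eqnarray*}
\one_{(Z_t>0)} & \le & \one_{(\deg(X_t)>D)}+\left(1-e^{-aZ_t}\right)+DH_t.
\end{eqnarray*}
The walks stay together once they have met, so
\[
\PP(X_T\ne Y_T)\ \le\ \PP(Z_t>0)\ \le\ \pi(\deg>D)+\left(a+\frac{8D}{aT}\right)m.
\]
It remains to choose $a=\sqrt{8D/T}$.
\end{proof}

\subsection{Coalescence implies poor spectral expansion}\label{sec:spectrum}

The matrix $P$ is self-adjoint for the inner product $\langle f,g\rangle:=\sum_x\pi(x)f(x)g(x)$. Since $\pi(x)P(x,y)=\frac{1}{4|E|}$ on each of the $2|E|$ oriented edges, its Dirichlet form is
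\begin{eqnarray}\label{dirichlet}
\langle f,f-Pf\rangle & = & \frac12\sum_{x,y\in V}\pi(x)P(x,y)\big(f(x)-f(y)\big)^2\ =\ \frac14\,\EE\left[\big(f(X_0)-f(Y_0)\big)^2\right].
\end{eqnarray}

\begin{proof}[Proof of Proposition \ref{pr:spectrum}]
For each $z\in V$, consider the test function
\begin{eqnarray*}
f_z(x) & := & \sqrt{R^T(x,z)}.
\end{eqnarray*}
It vanishes outside the ball of radius $T$ around $z$, and $\langle f_z,f_z\rangle=\pi(z)$ by stationarity. Using (\ref{dirichlet}), the inequality $(\sqrt p-\sqrt q)^2\le|p-q|$, and Jensen's inequality conditionally on $(X_0,Y_0)$, we obtain
\begin{eqnarray*}
\sum_{z\in V}\langle f_z,f_z-Pf_z\rangle & \le & \frac14\sum_{z\in V}\EE\left|R^T(X_0,z)-R^T(Y_0,z)\right|\\
& \le & \frac14\sum_{z\in V}\EE\left|\one_{(X_T=z)}-\one_{(Y_T=z)}\right|\ =\ \frac12\,\PP(X_T\ne Y_T).
\end{eqnarray*}
Let $A:=\{z\colon\langle f_z,Pf_z\rangle>\rho\langle f_z,f_z\rangle\}$. Every term on the left is non-negative, and each $z\notin A$ contributes at least $(1-\rho)\pi(z)$. Therefore,
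\begin{eqnarray*}
\PP(X_T\ne Y_T) & \ge & 2(1-\rho)\big(1-\pi(A)\big).
\end{eqnarray*}

Now let $S$ be a maximal subset of $A$ whose points are at mutual distance greater than $2T+1$. By maximality, $A\subseteq S^{2T+1}$, so it only remains to bound $|S|$. For distinct $z,z'\in S$, the supports of $f_z$ and $f_{z'}$ are at distance at least $2$, whence $\langle f_z,f_{z'}\rangle=\langle f_z,Pf_{z'}\rangle=0$. The functions $(f_z)_{z\in S}$ thus span a space of dimension $|S|$, all of whose non-zero elements satisfy $\langle f,Pf\rangle>\rho\langle f,f\rangle$. By the Courant-Fischer principle, at least $|S|$ eigenvalues of $P$ exceed $\rho$.
\end{proof}

\end{document}
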